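\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\begin{center}
{\Large\bf A loop algebra symmetry of the totally asymmetric\\[2mm] exclusion process}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3mm}

\centerline{\bf Abstract}\vspace{1mm}
The hidden symmetry of the totally asymmetric exclusion process on a ring,
predicted by Golinelli and Mallick in 2004, is constructed for any number $L$ of
sites and $N$ of particles. It derives from the loop algebra of $sl_2$ when
$L/\gcd(L,N)$ is even, and from that of $sl(1|1)$ when it is odd. The space of
states of the Markov process is shown to split into irreducible multiplets, with
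the dimensions and in the numbers that were conjectured. For all but finitely many
values of the current fugacity, the generator is shown to have no other degeneracy
and no other symmetry.

\vspace{1mm}
{\small PACS: 02.30.Ik; 02.20.Tw; 05.40.-a; 05.60.-k}

\section{Introduction}

The totally asymmetric simple exclusion process (TASEP) on a ring describes $N$
particles on the sites $0,\dots,L-1$, with $0<N<L$, each of which jumps at unit
rate to the next site if that site is empty. Its space of states $\cH$ has a basis
$|x\rangle$ indexed by the set $\cC$ of configurations $0\le x_1<\dots<x_N\le L-1$.
Its generator is
\begin{equation}\label{M}
M(\tau)\,|x\rangle=\sum_{x\to x'}\big(\tau^{\epsilon}\,|x'\rangle-|x\rangle\big),
\end{equation}
where the sum runs over the allowed jumps, and $\epsilon$ equals $1$ for a jump
from $L-1$ to $0$ and $0$ otherwise. The fugacity $\tau\neq0$ counts the current
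\cite{DL}, and $M(1)$ is the Markov matrix.\footnote{A diagonal conjugation turns
$M(\lambda^L)$ into the matrix in which every jump has the weight $\lambda$.} The
visible symmetries of this matrix account for doublets at most, yet its spectrum
has degeneracies that grow exponentially with $L$. To describe them, put
$p=\gcd(L,N)$ and $\ell=L/p$. Call {\it type} a sequence $a=(a_0,\dots,a_\ell)$ of
non-negative integers with $\sum a_i=p$ and $\sum ia_i=N$, and set
\begin{equation}\label{GM}
d(a)=\binom{a_0+a_\ell}{a_\ell},\qquad
\nu(a)=\frac{p!}{(a_0+a_\ell)!}\prod_{i=1}^{\ell-1}\frac1{a_i!}\binom{\ell}{i}^{a_i}.
\end{equation}
Golinelli and Mallick \cite{GM04,GM05} conjectured that each type contributes
$\nu(a)$ multiplets of dimension $d(a)$. They derived this from the Bethe ansatz
under an unproved ``one-to-one hypothesis'' and checked it numerically for
$L\le19$. They also predicted an invariance group under which each multiplet would
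be irreducible. The Bethe equations have since been studied in depth by Prolhac
\cite{Pro} and by Iwao and Motegi \cite{IM}, but to our knowledge the symmetry has
not been found. The conserved operators obtained from the transfer matrix
\cite{GM07} commute with each other, so they cannot force a degeneracy.

Here we construct this symmetry and determine its multiplets, without any
hypothesis on the Bethe roots. There are three results.

\begin{itemize}
\item[(I)] {\it There are $p^2$ explicit matrices $X_{jk}$, polynomial in $\tau$
with rational coefficients, which commute with $M(\tau)$. Each is the product of a
raising and a lowering generator of the loop algebra of $sl_2$ (for $\ell$ even) or
of $sl(1|1)$ (for $\ell$ odd).}

\item[(II)] {\it For $\tau=1$, the space $\cH$ is a direct sum of multiplets,
$\nu(a)$ of dimension $d(a)$ for each type $a$. On each multiplet $M(\tau)$ is a
scalar and the $X_{jk}$ act irreducibly. The multiplets are the joint eigenspaces
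of an explicit commuting family $I(g)$, which contains $M(\tau)$ up to an additive
constant. The same holds for every non-zero algebraic integer $\tau$, and for all
but finitely many complex $\tau$.}

\item[(III)] {\it For $\tau$ outside a finite set of algebraic numbers, the
multiplets are the eigenspaces of $M(\tau)$ alone. The multiplicities of its
eigenvalues are then exactly (\ref{GM}), and its commutant is generated by the
$X_{jk}$ and the $I(g)$.}
\end{itemize}

Statements (I) and (II) settle the symmetry problem for the Markov matrix itself.
We do not prove that $\tau=1$ avoids the finite set in (III). At that value, an
accidental equality between the eigenvalues of two inequivalent multiplets is not
excluded.

Section 2 identifies the process, together with its current, with a system of free
fermions over a polynomial ring. The loop generators are defined in Section 3,
where (I) is proved. Sections 4 and 5 contain the proofs of (II) and (III).
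Examples are given in Section 6, and Section 7 discusses what is left open.

\section{Fermionic structure of the exclusion process}

The Bethe wave functions of the TASEP are determinants \cite{Sch,GM05}, a fact that
also underlies the transition probabilities on the ring \cite{BL} and the relation
with Grothendieck polynomials and quantum $K$-theory \cite{MS,GK}. We shall read
these determinants as vectors of an exterior power taken over a polynomial ring, as
is done in Schubert calculus \cite{LT}.

Let $n=N/p$ and $m=\ell-n$. These are coprime positive integers, so $\ell\ge2$. In
the ring $V=\C[u]$ define
\begin{equation}
v=1-u,\qquad y=u^nv^m,\qquad z=y^p=u^Nv^{L-N}.
\end{equation}
Then $V$ is a free $\C[z]$-module with basis $1,u,\dots,u^{L-1}$. Let
$\cF=\bigoplus_{r=0}^L\cF_r$ be its exterior algebra {\it over} $\C[z]$, so that a
factor $z$ may be moved freely between the slots of a wedge product. Inverting $z$
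gives $V'=\C[u^{\pm1},v^{\pm1}]$ and $\cF'=\cF[z^{-1}]\supset\cF$. Each $g\in V'$
defines two $\C[z^{\pm1}]$-linear operators on $\cF'$,
\begin{equation}
I(g)\,f_1\wedge\dots\wedge f_r=\sum_{i=1}^r f_1\wedge\dots\wedge gf_i\wedge\dots\wedge f_r,
\qquad
\Gamma(g)\,f_1\wedge\dots\wedge f_r=gf_1\wedge\dots\wedge gf_r ,
\end{equation}
and all these operators commute with each other. We single out
\begin{equation}\label{MD}
M=-I(u),\qquad D=-z\,\Gamma(-v/u).
\end{equation}

Let $\widetilde\cC$ be the set of integer sequences $0\le x_1<\dots<x_N<x_1+L$, and
let $\sigma x=(x_2,\dots,x_N,x_1+L)$. Every $x\in\widetilde\cC$ is uniquely of the
form $\sigma^kc$ with $k\ge0$ and $c\in\cC$. Here $c$ lists the residues of the
$x_i$ modulo $L$, and $k=\sum\lfloor x_i/L\rfloor$. For $x\in\widetilde\cC$ put
\begin{equation}\label{Psi}
\Psi_x=\phi_1\wedge\dots\wedge\phi_N\in\cF_N,\qquad \phi_i=u^{i-1}v^{x_i-i+1}.
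\end{equation}
We claim that {\it the $\Psi_x$ form a basis of $\cF_N$ over $\C$, and}
\begin{equation}\label{action}
D\,\Psi_x=\Psi_{\sigma x},\qquad
M\,\Psi_x=\sum_{i:\ x+\delta_i\in\widetilde\cC}\big(\Psi_{x+\delta_i}-\Psi_x\big),
\end{equation}
where $\delta_i$ is the $i$-th unit vector.

To see that they form a basis, start from the basis
$z^k\,u^{c_1}\wedge\dots\wedge u^{c_N}$, $k\ge0$, $c\in\cC$, and give this vector
the degree $kL+\sum c_i$. The polynomials $z$ and $\phi_i$ have integer
coefficients and leading coefficient $\pm1$, and $\deg\phi_i=x_i$. If $x_i=qL+r$
with $0\le r<L$, then $\phi_i$ equals $\pm z^qu^r$ plus an integer combination of
such monomials of lower degree. The residues of the $x_i$ are distinct, so
\[
\Psi_{\sigma^kc}=\pm\,z^k\,u^{c_1}\wedge\dots\wedge u^{c_N}+\text{(terms of lower degree)}.
\]
The change of basis is triangular and invertible over $\Z$. In particular, both
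bases span the same lattice $\cF_N^{\Z}$.

For the first formula in (\ref{action}), write
$D\Psi_x=(-1)^{N-1}z\bigwedge_i(v/u)\phi_i$ and put the factor $z$ in the first
slot. That slot becomes $u^{N-1}v^{x_1+L-N+1}$. Moving it to the last position
cancels the sign and gives $\Psi_{\sigma x}$. For the second formula, note that
$-u\phi_i=v\phi_i-\phi_i$, which produces $\Psi_{x+\delta_i}-\Psi_x$ when the jump
is allowed. If $x_{i+1}=x_i+1$ then $u\phi_i=\phi_{i+1}$, and if $x_N=x_1+L-1$ then
$u\phi_N=z\phi_1$. The term of a blocked particle therefore vanishes. This proves
the claim.

It follows that $\cF_N$ is a free $\C[D]$-module with basis $\Psi_c$, $c\in\cC$. A
jump from $L-1$ to $L$ leads to
$(c_1,\dots,c_{N-1},L)=\sigma(0,c_1,\dots,c_{N-1})$ and so carries a factor $D$.
Hence $\Psi_c\mapsto|c\rangle$ gives an identification
\begin{equation}\label{quot}
\cF_N/(D-\tau)\cF_N=\cH,\qquad\text{under which $M$ becomes $M(\tau)$.}
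\end{equation}
Any operator on $\cF_N$ that commutes with $D$ thus acts on $\cH$ by a matrix
polynomial in $\tau$. Its entries lie in $\Z[\tau]$ if the operator preserves
$\cF_N^{\Z}$. This applies in particular to multiplication by $z$.

\section{Loop generators and conserved quantities}

In the six-vertex model at roots of unity, degeneracies come from an $sl_2$ loop
algebra whose generators change the magnetization by a fixed amount \cite{DFM}. For
the TASEP, Golinelli and Mallick observed that certain ``packages'' of $\ell$ roots
drop out of the Bethe equations \cite{GM05}. We now write down operators that
create and destroy packages. Their definition does not involve the roots.

The ring $V'$ is free over $\C[y^{\pm1}]$ with basis $1,u,\dots,u^{\ell-1}$. Let
$\det_y(f_1,\dots,f_\ell)\in\C[y^{\pm1}]$ be the determinant of the coordinates of
$f_1,\dots,f_\ell$ in this basis. Let ${\rm tr}:\C[y^{\pm1}]\to\C[z^{\pm1}]$ be the
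trace, which sends $y^j$ to $py^j$ if $p$ divides $j$ and to $0$ otherwise. For
$k\in\Z$ set
\begin{equation}\label{Omega}
\Omega_k=p^{1-\ell}\sum_{k_1,\dots,k_{\ell-1}=0}^{p-1}
y^{k-k_1-\dots-k_{\ell-1}}\wedge y^{k_1}u\wedge\dots\wedge y^{k_{\ell-1}}u^{\ell-1},
\end{equation}
and define $\C[z^{\pm1}]$-linear operators on $\cF'$ by
\begin{align}
E_k\,f_1\wedge\dots\wedge f_r&=\Omega_k\wedge f_1\wedge\dots\wedge f_r,\nonumber\\
F_k\,f_1\wedge\dots\wedge f_r&=\sum_{S=\{s_1<\dots<s_\ell\}}(-1)^{\sum_i(s_i-i)}\,
{\rm tr}\big(y^k{\det}_y(f_{s_1},\dots,f_{s_\ell})\big)\bigwedge_{i\notin S}f_i .
\label{EF}
\end{align}
The operator $F_k$ is well defined, being the contraction with an alternating
$\C[z^{\pm1}]$-multilinear form. Put $H_k=E_kF_0-(-1)^\ell F_0E_k$. We shall show
that for $\ell$ even
\begin{gather}
[E_j,F_k]=H_{j+k},\qquad[H_j,E_k]=2E_{j+k},\qquad[H_j,F_k]=-2F_{j+k},\nonumber\\
[E_j,E_k]=[F_j,F_k]=[H_j,H_k]=0,\label{even}
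\end{gather}
while for $\ell$ odd
\begin{gather}
\{E_j,F_k\}=H_{j+k},\qquad\{E_j,E_k\}=\{F_j,F_k\}=0,\nonumber\\
[H_j,E_k]=[H_j,F_k]=[H_j,H_k]=0.\label{odd}
\end{gather}
These are the relations of the loop algebras of $sl_2$ and of $sl(1|1)$.

The mean value of a polynomial $g$ over the $\ell$ roots of $y(u)=\eta$ is a
polynomial in $\eta$. Hence $V=\C[y]\oplus V_0$, where $V_0$ consists of the
polynomials whose mean value vanishes identically. We shall also show that
\begin{equation}\label{comm}
E_k\text{ and }F_k\text{ commute with }D\text{ and with }I(g)\text{ for all }g\in V_0 .
\end{equation}
The operators $I(g)$ with $g\in V_0$ are the commuting family meant in (II) and (III).

All the identities (\ref{even})--(\ref{comm}) are between matrices of Laurent
polynomials in $z$. It is enough to check them on the fibres $\cF/(z-\zeta)\cF$ with
\[
\zeta\notin\{0,z_c\},\qquad z_c=N^N(L-N)^{L-N}/L^L .
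\]
Since $z'(u)=u^{N-1}v^{L-N-1}(N-Lu)$, the equation $z(u)=\zeta$ then has $L$
distinct roots. Evaluation identifies $V/(z-\zeta)V$ with the space of functions on
these roots. Let $e_\alpha$ be the indicator function of the root $\alpha$, and let
$\psi^\dagger_\alpha,\psi_\alpha$ be the corresponding creation and annihilation
operators. The fibre has a basis $e_J=\bigwedge_{\alpha\in J}e_\alpha$ indexed by
the sets $J$ of roots, and
\begin{equation}\label{diag}
I(g)\,e_J=\sum_{\alpha\in J}g(\alpha)\;e_J,\qquad
D\,e_J=\tau_J(\zeta)\,e_J,\qquad
\tau_J(\zeta)=-\zeta\prod_{\alpha\in J}\Big(1-\frac1\alpha\Big).
\end{equation}
The roots fall into $p$ {\it packages} $P_\eta=\{\alpha:\ y(\alpha)=\eta\}$ of
$\ell$ elements, where $\eta^p=\zeta$. The polynomial $y(u)-\eta$ takes the same
value at $0$ and at $1$, and its two leading coefficients do not depend on $\eta$.
This gives the identities of \cite{GM05},
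\begin{equation}\label{pack}
\prod_{\alpha\in P_\eta}\Big(1-\frac1\alpha\Big)=1,\qquad\sum_{\alpha\in P_\eta}\alpha=m .
\end{equation}

Order each package as $\alpha_1,\dots,\alpha_\ell$, let
$\Delta_\eta=\det(\alpha_i^{j-1})\neq0$, and put
\[
b^+_\eta=\Delta_\eta\,\psi^\dagger_{\alpha_1}\cdots\psi^\dagger_{\alpha_\ell},\qquad
b^-_\eta=\Delta_\eta^{-1}\,\psi_{\alpha_\ell}\cdots\psi_{\alpha_1}.
\]
On the fibre we then have
\begin{equation}\label{eval}
E_k=\sum_{\eta^p=\zeta}\eta^k\,b^+_\eta,\qquad F_k=\sum_{\eta^p=\zeta}\eta^k\,b^-_\eta .
\end{equation}
Indeed, split the $\ell$ slots of (\ref{Omega}) into their components on packages
$P_{\eta_0},\dots,P_{\eta_{\ell-1}}$. The sum over $k_i$ gives
$\sum_{k_i}(\eta_i/\eta_0)^{k_i}$, which is $p$ if $\eta_i=\eta_0$ and $0$
otherwise. On a single package, $1\wedge u\wedge\dots\wedge u^{\ell-1}$ equals
$\Delta_\eta\,e_{\alpha_1}\wedge\dots\wedge e_{\alpha_\ell}$. This proves the
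formula for $E_k$. The formula for $F_k$ follows from the Laplace expansion, because
${\rm tr}\,h=\sum_\eta h(\eta)$ on the fibre and
$\det(f_j(\alpha_i))=\Delta_\eta\,\det_y(f_1,\dots,f_\ell)|_{y=\eta}$.

The product $b^+_\eta b^-_\eta$ projects onto the $e_J$ with $P_\eta\subset J$, the
product $b^-_\eta b^+_\eta$ projects onto those with $P_\eta\cap J=\emptyset$, and
$(b_\eta^\pm)^2=0$. So $b^\pm_\eta$ act as the Pauli matrices $\sigma_\pm$ on the
two states ``full'' and ``empty'' of the package, and as zero on its partially
filled states. Operators of different packages commute for $\ell$ even and
anticommute for $\ell$ odd. Together with (\ref{eval}), this gives (\ref{even}) and
(\ref{odd}). By (\ref{pack}) and the definition of $V_0$, adding a whole package to
$J$ changes neither eigenvalue in (\ref{diag}) when $g\in V_0$. This gives
(\ref{comm}).

It remains to come back to $\cH$. Put $\kappa=(\ell-1)(p-1)$. No negative power of
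$z$ occurs in $E_k$ for $k\ge\kappa$, nor in $F_k$ for $k>-p$. Therefore
\begin{equation}\label{X}
X_{jk}=E_{\kappa+j}\,F_{-k},\qquad 0\le j,k\le p-1,
\end{equation}
preserves $\cF_N$, and $p^{\ell-2}X_{jk}$ preserves $\cF_N^{\Z}$. By (\ref{comm})
and (\ref{quot}), $X_{jk}$ acts on $\cH$ by a matrix with entries in
$p^{2-\ell}\Z[\tau]$. Finally, (\ref{pack}) shows that $m/\ell-u$ belongs to $V_0$,
and on $\cF_N$
\begin{equation}\label{MI}
M=I(m/\ell-u)-Nm/\ell .
\end{equation}
Hence $[X_{jk},M(\tau)]=0$, which proves (I).

\section{The spectral problem}

Since Gwa and Spohn \cite{GS}, the Bethe equations of the TASEP have been written
as a single consistency condition. In our notation it reads
\begin{equation}\label{Bethe}
\tau_J(\zeta)=\tau,\qquad |J|=N,\qquad \zeta\notin\{0,z_c\}.
\end{equation}
The pairs $(\zeta,J)$ form the Riemann surface of \cite{Pro}. On this surface Iwao
and Motegi \cite{IM} counted the solutions with multiplicity, showed that they are
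simple for generic $\tau$, and described their repetitions in terms of packages.
The degree count below is close to theirs. What we need in addition is the
structure of $\cH$ as a module, including at $\tau=1$.

By (\ref{quot}), $\cH$ is the cokernel of $D-\tau$, which is a square matrix over
$\C[z]$. Let $W_\zeta\subset\cH$ be the generalized eigenspace of $z$ for the
eigenvalue $\zeta$, and let $\cO_\zeta$ be the ring of holomorphic germs at
$\zeta$. Then $W_\zeta$ is the cokernel of $D-\tau$ on
$\cF_N\otimes_{\C[z]}\cO_\zeta$, and its dimension is the order of vanishing of
$\det(D-\tau)$ at $z=\zeta$. For $\zeta\notin\{0,z_c\}$ the roots are distinct
holomorphic functions of $z$, so (\ref{diag}) diagonalizes $D$ over $\cO_\zeta$.
This gives
\begin{equation}\label{local}
W_\zeta=\bigoplus_{|J|=N}\big(\cO_\zeta/(\tau_J-\tau)\big)\,e_J .
\end{equation}
Differentiating $z(\alpha)=z$ and then $\tau_J$, we find
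\begin{equation}\label{der}
z\frac{d\alpha}{dz}=\frac{\alpha(1-\alpha)}{N-L\alpha},\qquad
\theta_J:=z\frac{d\log\tau_J}{dz}=1-\sum_{\alpha\in J}\frac1{N-L\alpha}.
\end{equation}
Call $\tau\neq0$ {\it regular} if $W_{z_c}=0$ and $\theta_J(\zeta)\neq0$ for every
solution of (\ref{Bethe}). For regular $\tau$ and $\zeta\ne0$, the space $W_\zeta$
has a basis of vectors $e_J$ indexed by the solutions $(\zeta,J)$, and $z$ acts on
it as a scalar. We first determine regular values, and then prove the assertions of
(II) for all of them.

\vspace{2mm}
{\it Regular values.} The main point is the estimate
\begin{equation}\label{est}
\theta_J(\zeta)\neq0\qquad\text{whenever }|\zeta|\ge1\text{ and }|J|=N .
\end{equation}
Let $\rho=N/L$ and suppose first that $\rho\le1/2$. If a root satisfied
$|\alpha-\rho|\le\rho$, that is $|\alpha|^2\le2\rho\,{\rm Re}\,\alpha$, then the
inequality between the weighted geometric and arithmetic means would give
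\[
|\zeta|^{2/L}=|\alpha|^{2\rho}|1-\alpha|^{2(1-\rho)}
\le|\alpha|^2-2(1-\rho)\,{\rm Re}\,\alpha+1-\rho
\le(4\rho-2)\,{\rm Re}\,\alpha+1-\rho<1 .
\]
So $|N-L\alpha|>N$ for every root, and the sum in (\ref{der}) has modulus less than
$1$. If $\rho>1/2$, the same argument applied to $1-\alpha$ and $1-\rho$ gives
$|N-L\alpha|>L-N$. The sum of $1/(N-L\alpha)$ over all $L$ roots is zero, as one
sees by differentiating the first identity in (\ref{pack}). The sum over $J$ is
then minus a sum over the $L-N$ other roots, and again has modulus less than $1$.
This proves (\ref{est}).

Let now $\tau\neq0$ be an algebraic integer. The matrix of $z$ on $\cH$ has entries
in $\Z[\tau]$, so its eigenvalues are algebraic integers. As $z_c$ is a rational
number strictly between $0$ and $1$, we get $W_{z_c}=0$. If $(\zeta,J)$ solves
(\ref{Bethe}), then $\zeta$ is a non-zero algebraic integer by (\ref{local}). Some
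automorphism of $\overline{\mathbb Q}$ therefore sends it to a number of modulus at
least $1$. This automorphism sends $J$ to a set of $N$ roots for the new value of
$\zeta$, and it would preserve the equation $\theta_J=0$. By (\ref{est}), that
equation cannot hold. Thus {\it every non-zero algebraic integer is regular}.

For general $\tau$, the condition $W_{z_c}\neq0$ means that $\tau$ is an eigenvalue
of the rational matrix $D|_{z=z_c}$. Moreover $\prod_{|J|=N}\theta_J$ is symmetric
in the roots, so it belongs to $\mathbb Q(z)$, and it is not zero by (\ref{est}).
Each of its finitely many zeros yields finitely many algebraic values $\tau_J$. Thus
{\it the irregular values form a finite set of algebraic numbers}.

\vspace{2mm}
{\it The eigenvalue $z=0$.} As $z\to0$, there are $N$ roots asymptotic to the
$N$-th roots of $z$. Call their set $J_0$. The other roots satisfy
$|1-\alpha|\sim|z|^{1/(L-N)}$. Since $\prod_{\alpha\in J_0}\alpha\sim(-1)^{N-1}z$,
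we have $\tau_{J_0}\to1$, and the eigenvalue of $M$ on $e_{J_0}$ tends to $0$. If
$|J|=N$ and $J$ contains $j\ge1$ roots outside $J_0$, then
$|\tau_J|\sim|z|^{j/N+j/(L-N)}\to0$. By continuity, on the fibre at $z=0$ the only
non-zero eigenvalue of $D$ is the simple eigenvalue $1$, and $M$ vanishes on the
corresponding line.

Consequently $W_0=0$ if $\tau\neq1$. If $\tau=1$, then $W_0\neq0$ and $M$ vanishes
on $W_0/zW_0$, so $M$ is nilpotent on $W_0$. The TASEP is an irreducible Markov
chain, and so $0$ is an algebraically simple eigenvalue of $M(1)$. Hence $W_0$ is
the line spanned by the stationary state.

\vspace{2mm}
{\it Counting.} From now on $\tau$ is regular. A set $J$ of $N$ roots has type $a$
if exactly $a_i$ packages meet it in $i$ elements. The number of such sets is
$p!\prod_{i=0}^{\ell}\binom{\ell}{i}^{a_i}/a_i!=d(a)\nu(a)$. The function
\[
f_a(z)=\prod_{J\text{ of type }a}\big(\tau_J(z)-\tau\big)
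\]
is single-valued and holomorphic outside $\{0,z_c\}$. It is bounded near these two
points, because the $\tau_J$ are eigenvalues of the polynomial matrix $D$. At
infinity all the roots are large, so $\tau_J\sim-z$. Thus $f_a$ is a polynomial of
degree $d(a)\nu(a)$.

We have $\prod_af_a=\det(D-\tau)$. This product does not vanish at $z_c$. It
vanishes at $0$ only if $\tau=1$, and then simply. That zero belongs to the type of
$J_0$, which meets every package in $n$ roots and has $d(a)=1$. Let us count the
stationary state as a solution of this type. The other zeros of $f_a$ come from the
solutions of (\ref{Bethe}), each of which contributes once. There are therefore
exactly $d(a)\nu(a)$ solutions of type $a$.

Call two solutions $(\zeta,J)$ and $(\zeta',J')$ {\it equivalent} if $\zeta=\zeta'$
and the difference of indicator functions $1_J-1_{J'}$ is constant on each package.
This means that $J'$ is obtained from $J$ by redistributing its $a_\ell$ full
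packages among the $a_0+a_\ell$ packages that are full or empty. By (\ref{pack}),
every such redistribution is again a solution. A class of type $a$ thus has $d(a)$
elements. We define a {\it multiplet} to be the span of the $e_J$ in one class, or
the line $W_0$ if $\tau=1$. Then $\cH$ is the direct sum of the multiplets, and
$\nu(a)$ of them have type $a$.

\vspace{2mm}
{\it Irreducibility.} By (\ref{eval}), on $W_\zeta$ with $\zeta\neq0$ we have
\[
X_{jk}=\sum_{\eta,\eta'}\eta^{\kappa+j}\,\eta'^{\,-k}\;b^+_\eta b^-_{\eta'} .
\]
Inverting two Vandermonde matrices shows that the $X_{jk}$ have the same linear
span as the operators $b^+_\eta b^-_{\eta'}$. These preserve each multiplet $U$.
Those with $\eta=\eta'$ are diagonal projections that distinguish the basis vectors
of $U$. Those with $\eta\neq\eta'$ move a full package to an empty one with a
non-zero coefficient, and such moves connect any two basis vectors. So the $X_{jk}$
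and the identity generate ${\rm End}\,U$.

This also identifies $U$ in terms of the loop algebra. Let $T$ be the set of $\eta$
for which $P_\eta$ is full or empty. If these packages are filled in all possible
ways, the resulting vectors of the fibre span the tensor product of the
two-dimensional evaluation modules at the points $\eta\in T$. The multiplet is the
weight space of this module with $N$ particles.

\vspace{2mm}
{\it Separation.} For $g\in V_0$, the operator $I(g)$ is a scalar on each multiplet.
The stationary line is distinguished from the other multiplets by (\ref{MI}).
Suppose that two solutions $(\zeta,J)$ and $(\zeta',J')$ of (\ref{Bethe}) give the
same scalars. Take two roots $\alpha\neq\beta$ in one package, belonging to either
$\zeta$ or $\zeta'$. Choose a polynomial equal to $1$ at $\alpha$, to $-1$ at
$\beta$, and to $0$ at the other roots of $(z-\zeta)(z-\zeta')$. Its mean value
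vanishes on all the packages involved, so its component $g$ in $V_0$ takes the same
values at these roots. The equality of the two eigenvalues of $I(g)$ says that
$1_J-1_{J'}$ agrees at $\alpha$ and $\beta$.

If $\zeta=\zeta'$, the two solutions are therefore equivalent. If $\zeta\neq\zeta'$,
then $J$ and $J'$ are both unions of packages. In that case (\ref{pack}) and
(\ref{Bethe}) give $\zeta=-\tau=\zeta'$, a contradiction. So the multiplets are the
joint eigenspaces of the $I(g)$, and (II) is proved.

The projection onto each multiplet is a polynomial in the $I(g)$. Hence the unital
algebra generated by the $X_{jk}$ and the $I(g)$, $g\in V_0$, is
\begin{equation}\label{alg}
\bigoplus_{U}{\rm End}\,U .
\end{equation}
The one-parameter groups $\exp(sX_{jk})$ and $\exp(sI(g))$ generate an invariance
group of the kind predicted in \cite{GM05}. The multiplets are pairwise inequivalent
irreducible representations of it.

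\section{Generic fugacity}

We now show that the eigenvalue of $M(\tau)$ suffices, in general, to tell the
multiplets apart. Let $\nu=\sum_a\nu(a)$ be their number. The number of distinct
eigenvalues of a matrix over $\Z[\tau]$ is determined by the rank of the Sylvester
matrix of its characteristic polynomial and the derivative of that polynomial. It
therefore takes its maximal value outside a finite set of algebraic numbers. By
Section 4, this maximum is at most $\nu$ for $M(\tau)$. It is enough to find one
$\tau$ with $\nu$ distinct eigenvalues, and we look for it near infinity.

For large $u$ put $t=u(1-1/u)^{m/\ell}$, so that $t^\ell=(-1)^my$. The inverse
function has the expansion
\begin{equation}\label{Lag}
u(t)=t+\frac m\ell+\sum_{k\ge1}c_k\,t^{-k},\qquad
c_k=-\frac1k\oint\frac{t^k\,du}{2\pi i}=\frac{(-1)^k}{k}\binom{km/\ell}{k+1}.
\end{equation}
Since $0<km/\ell<k$ and $m$ is prime to $\ell$, the coefficient $c_k$ vanishes
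exactly when $\ell$ divides $k$. For large $z$ off the positive real axis, choose a
branch $s$ of $((-1)^{L-N}z)^{1/L}$. The roots are then
$\alpha_j=u(\omega^js)$ with $\omega=e^{2\pi i/L}$ and $j\in\Z/L\Z$. The packages
are the classes of $j$ modulo $p$. We may now regard $J$ as a subset of $\Z/L\Z$.
The subsets with $N$ elements fall into $\nu$ classes under redistribution of full
packages.

Let $\tau$ be large with $|\arg\tau|<\pi/4$. As $\tau_J(z)\sim-z$, Rouch\'e's
theorem shows that $\tau_J(z)=\tau$ has a unique solution $z_J(\tau)$ in the disc
$|z+\tau|<|\tau|/2$. It is holomorphic in $\tau$, and $z_J\sim-\tau$. By
(\ref{local}),
\[
\Lambda_J(\tau)=-\sum_{j\in J}\alpha_j\big(z_J(\tau)\big)
\]
is an eigenvalue of $M(\tau)$.

This function determines $z_J$. Indeed, with $\rho=N/L$ one has
\[
\frac{\alpha(1-\alpha)}{N-L\alpha}=\frac{\rho(1-\rho)}{N-L\alpha}-\frac{1-\rho-\alpha}{L}.
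\]
Summing over $J$ and using (\ref{der}) gives
\begin{equation}\label{ode}
d\Lambda_J=\frac{\Lambda_J}{L}\;d\log z_J+\rho(1-\rho)\;d\log\tau .
\end{equation}
In particular $\Lambda_J$ is not identically zero. Suppose that
$\Lambda_J=\Lambda_{J'}$ identically. Then (\ref{ode}) shows that $z_J/z_{J'}$ is
constant, and the behaviour at infinity forces this constant to be $1$.

With $\chi=1_J-1_{J'}$, we thus have $\sum_j\chi(j)\,u(\omega^js)=0$ on an open set
of values of $s$. By (\ref{Lag}),
\[
\sum_{j\in\Z/L\Z}\chi(j)\,\omega^{-jk}=0\qquad\text{for all $k\ge1$ not divisible by }\ell .
\]
The Fourier transform of $\chi$ is supported on the multiples of $\ell$, so $\chi$
has period $p$. In other words, $J$ and $J'$ are in the same class.

The $\nu$ classes therefore give $\nu$ different holomorphic functions $\Lambda_J$,
and these take pairwise distinct values at some $\tau$. Hence $M(\tau)$ has $\nu$
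distinct eigenvalues outside a finite set of algebraic numbers. If $\tau$ is also
regular, its eigenspaces are the multiplets and its commutant is the algebra
(\ref{alg}). This proves (III).

\section{Examples}

The cases below can be compared with the numerical observations of
\cite{GM04,GM05}.\vspace{2mm}

$\bullet$ {\bf Two particles on four sites}: Here $p=\ell=2$, $y=uv$ and
$\kappa=1$. From (\ref{Psi}) and (\ref{Omega}),
\[
2\Omega_1=y\wedge u+1\wedge yu=\Psi_{12}-\Psi_{03},\qquad
2\Omega_2=z\wedge u+y\wedge yu=\Psi_{23}-D\Psi_{01}.
\]
On $\Psi_{01},\Psi_{02},\Psi_{03},\Psi_{12},\Psi_{13},\Psi_{23}$ the form $\det_y$
takes the values $1,0,-y,y,0,z$. Since $D\Omega_k=-z\Omega_k$, we obtain
$X_{jk}=|r_j\rangle\langle l_k|$ with
\[
|r_0\rangle=|12\rangle-|03\rangle,\quad|r_1\rangle=|23\rangle-\tau|01\rangle,\qquad
\langle l_0|=\langle01|-\tau\langle23|,\quad\langle l_1|=\langle12|-\langle03| .
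\]
One checks directly from (\ref{M}) that these are right and left eigenvectors for
the eigenvalue $-1$.\vspace{2mm}

$\bullet$ {\bf Half filling}: For $L=2N$ the generators are quadratic in the
fermions, with
\[
\Omega_k=\frac1N\sum_{i=0}^{N-1}y^{k-i}\wedge y^iu,\qquad
{\det}_y(f,g)=\frac{f(u)g(v)-f(v)g(u)}{v-u}.
\]
There are $2^{N-2r}\binom N{2r}$ multiplets of dimension $\binom{2r}{r}$, which is
the formula of \cite{GM04}. Each is the zero weight space of $2r$ spins $\frac12$.
The minimal polynomial of the Markov matrix thus has degree at most $(3^N+1)/2$,
whereas $\dim\cH=\binom{2N}{N}$. As in any representation of (\ref{even}), the pair
$E_0+F_0$, $E_1+F_{-1}$ satisfies the Dolan--Grady relations \cite{DG,Roan}, so
$\cF'$ also carries an action of the Onsager algebra commuting with $D$ and the
$I(g)$.\vspace{2mm}

$\bullet$ {\bf Other fillings}: At filling $1/3$ we have $\ell=3$, and the
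generators are supercharges cubic in the fermions. For $L=9$ there are $81$
singlets and one triplet, whose eigenvalue is $-2$. In general a set $J$ can have
both a full and an empty package only if $\ell\le N\le L-\ell$, and then such a set
exists. By (III), the spectrum is simple for generic $\tau$ if and only if
$\min(N,L-N)<\ell$. This includes all coprime pairs $L,N$.\vspace{2mm}

$\bullet$ {\bf Translation and the tagged particle}: By (\ref{Psi}), the operator
$\Gamma(v)$ moves every particle one site forward. Since
$\prod_{\alpha\in P_\eta}(1-\alpha)=(-1)^{m+1}\eta$, formula (\ref{eval}) gives
\[
\Gamma(v)\,E_k=(-1)^{m+1}E_{k+1}\,\Gamma(v),\qquad
\Gamma(v)\,F_k=(-1)^{m+1}F_{k-1}\,\Gamma(v).
\]
The lattice translation shifts the loop index, which explains why a multiplet
contains several momenta \cite{GM04}. The process with one tagged particle has the
space of states $\cF_N/(D^N-1)\cF_N$, on which $D$ passes the tag to the next
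particle. The $X_{jk}$ commute with this shift, as was anticipated in the Appendix
of \cite{GM04}. Statement (II) applies in each sector $\tau^N=1$.

\section{Concluding remarks}

The construction rests on the fact that one space, $\cF_N$, is a free module in two
ways. Over $\C[D]$ it is the exclusion process with its current, and over $\C[z]$
it is a system of free fermions. When $L$ and $N$ have a common divisor, $z$ is a
proper power of the polynomial $y$, and $y$ becomes the loop variable of a
non-abelian symmetry. This gives the operators sought in \cite{GM04,GM05}, and
establishes (\ref{GM}) as the list of their irreducible multiplets.

Since the exceptional set in (III) is finite, the formulae (\ref{GM}) are the exact
eigenvalue multiplicities for all $\tau\neq1$ close enough to $1$. At $\tau=1$ they
are exact for the joint spectrum of the $I(g)$. The data of \cite{GM05} indicate
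that the Markov matrix alone already separates the multiplets. This is a question
of inequality between specific algebraic numbers, and it remains open.

\end{document}
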